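\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem*{cnjctr}{Conjecture}
\newtheorem{hypthss}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title[3-tuples with at most 7 prime factors]{A short proof that 3-tuples have at most 7 prime factors infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard proved that a product of three integer linear functions with no fixed prime divisor has at most 7 prime factors infinitely often. We give a short proof that needs no computer. After averaging logarithmically, all the sieve sums can be read off from one Euler product. A piecewise linear test function then reduces the theorem to the inequality $7\log 2+29/240<5$.
\end{abstract}
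\maketitle

\section{Introduction}
Let
\[
L_i(x)=a_ix+b_i\qquad(1\le i\le k)
\]
be linear functions with integer coefficients. They form an \textit{admissible} $k$-tuple if no prime divides $L_1(n)\cdots L_k(n)$ for every integer $n$. The central open problem about such tuples is the following.
\begin{cnjctr}[Prime $k$-tuples Conjecture]
The members of an admissible $k$-tuple with positive leading coefficients are simultaneously prime at infinitely many integers.
\end{cnjctr}
Sieve methods give the weaker conclusion that $\Omega(L_1(n)\cdots L_k(n))\le r_k$ infinitely often, where $\Omega$ counts prime factors with multiplicity and $r_k$ depends only on $k$. Chen's method \cite{Chen} gives $r_2=3$. Porter \cite{Porter} obtained $r_3=8$, and Maynard \cite{Maynard3} lowered this to $r_3=7$. Lewulis \cite{Lewulis1,Lewulis2} later found two more proofs of Maynard's bound while improving $r_k$ for larger $k$. All three proofs end in a numerical computation. Our aim is a shorter argument in which every step can be checked by hand.

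\section{Main Results}
\begin{thrm}[Maynard]\label{thrm:Main}
For every admissible 3-tuple $\{L_1,L_2,L_3\}$ of integer linear functions, infinitely many positive integers $n$ satisfy $\Omega(L_1(n)L_2(n)L_3(n))\le 7$.
\end{thrm}
Maynard combines the Diamond--Halberstam--Richert sieves of dimensions 2 and 3, and integrates their sieve functions numerically. The simplest earlier proof known to us, and the closest to ours, is that of Lewulis \cite{Lewulis2}. He finds the mean of $\Omega(L_j(n))$ against multidimensional Selberg weights. This takes three separate propositions: one for the sum of the weights (adapted from \cite{Polymath}), one for sums over prime divisors of square-free values, and one for values that are not square-free. The arithmetic input is a Bombieri--Vinogradov theorem for products of any given number of large primes, and the weights are optimised numerically.

We keep Lewulis's plan and make two changes. The first is to average over $n$ with a smooth logarithmic weight. The main term is then given by an Euler product, in which counting prime factors only introduces a sum over one prime. This one calculation replaces the three propositions. We never classify integers by their number of prime factors, and we need not remove those with small or repeated prime factors. The second change is a test function whose integrals have a short closed form. Beyond elementary estimates, we quote only the large sieve inequality and the Siegel--Walfisz theorem.

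For $t\in\mathbb{R}^3$ and $F:\mathbb{R}^3\to\mathbb{R}$ put
\begin{gather*}
\sigma(t)=\max_{i<j}(t_i+t_j),\qquad \Delta_yF(t)=F(t_1,t_2,t_3)-F(t_1+y,t_2,t_3),\\
I(F)=\int_{[0,\infty)^3}F(t)^2\,dt,\qquad J(F)=\int_0^4\Bigl(\frac1y-\frac14\Bigr)I(\Delta_yF)\,dy.
\end{gather*}
\begin{prpstn}\label{prpstn:Main}
Let $F$ be smooth and symmetric, with $I(F)>0$ and with $F(t)=0$ whenever $\sigma(t)\ge1$. Let $r_3$ be an integer with
\[
r_3>2+\frac{3J(F)}{I(F)}.
\]
Then every admissible 3-tuple has $\Omega(L_1(n)L_2(n)L_3(n))\le r_3$ for infinitely many positive integers $n$.
\end{prpstn}
This statement is essentially a special case of Lewulis's criterion for the extended simplex \cite{Lewulis2}. What is new is its proof, given in full in Sections \ref{sec:Main} and \ref{sec:Sums}.

We first deduce Theorem \ref{thrm:Main}. Write $x_+=\max(x,0)$ and consider
\[
F_0(t)=(1-\sigma(t))_+.
\]
For $t\in[0,\infty)^3$ set $b=\min(t_2,t_3)$ and $c=1-\max(t_2,t_3)$, so that $F_0(t)=(c-\max(t_1,b))_+$. Then $\Delta_yF_0(t)$ is the length of the set of $u\in[t_1,t_1+y]$ with $b\le u\le c$. Its square is therefore twice the area of
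\[
\{(u,v):\ b\le u\le v\le c,\ \ v-y\le t_1\le u\}.
\]
The $t_1\ge0$ satisfying the last condition form a set of length $\min(v,y)-\min(v-u,y)$. The map $(t_2,t_3)\mapsto(b,c)$ covers the region $b\ge0$, $c\le1-b$ twice. Hence
\[
I(\Delta_yF_0)=4\int_{0\le b\le u\le v\le c\le 1-b}\bigl(\min(v,y)-\min(v-u,y)\bigr)\,db\,du\,dv\,dc.
\]
On this domain the densities of $v$ and of $v-u$ at a point $x\in[0,1]$ are respectively
\begin{align*}
\int_0^{\min(x,1-x)}(x-b)(1-x-b)\,db&=\frac{x^2}{2}-\frac{2x^3}{3}+\frac{(2x-1)_+^3}{6},\\
\int_0^{(1-x)/2}\frac{(1-x-2b)^2}{2}\,db&=\frac{(1-x)^3}{12}.
\end{align*}
Subtracting, we get
\[
3I(\Delta_yF_0)=\int_0^1\min(x,y)\rho(x)\,dx,\qquad \rho(x)=(-1+3x+3x^2-7x^3)+2(2x-1)_+^3.
\]
The two parts of $\rho$ contribute as follows to the three moments we need:
\begin{gather*}
\int_0^1x\rho(x)\,dx=-\frac{3}{20}+\frac{9}{40}=\frac{3}{40},\qquad
\int_0^1x^2\rho(x)\,dx=-\frac{3}{20}+\frac{49}{240}=\frac{13}{240},\\
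\int_0^1x\log(1/x)\rho(x)\,dx=-\frac{11}{1200}+\Bigl(\frac{\log2}{40}+\frac{13}{2400}\Bigr)=\frac{\log 2}{40}-\frac{3}{800}.
\end{gather*}
Thus $I(F_0)=I(\Delta_1F_0)=1/40$. Since $\int_0^4(1/y-1/4)\min(x,y)\,dy=x\log(4/x)+x^2/8$, we also have
\begin{equation}\label{eq:Value}
\frac{3J(F_0)}{I(F_0)}=40\Bigl(\frac{3\log4}{40}+\frac{\log2}{40}-\frac{3}{800}+\frac{13}{1920}\Bigr)=7\log2+\frac{29}{240}<5,
\end{equation}
because $\log2<0.694$.

It remains to smooth $F_0$. Let $F(t)=\int F_0(t+t')\eta(t')\,dt'$, where $\eta$ is a smooth symmetric probability density supported in $[0,\epsilon]^3$. Then $F$ is smooth and symmetric, and vanishes when $\sigma(t)\ge1$. Translation by $t'$ maps $[0,\infty)^3$ into itself, so the Cauchy--Schwarz inequality gives $I(\Delta_yF)\le I(\Delta_yF_0)$. Hence $J(F)\le J(F_0)$, while $I(F)\to I(F_0)$ as $\epsilon\to0$. For small $\epsilon$, \eqref{eq:Value} shows that Proposition \ref{prpstn:Main} applies with $r_3=7$. This proves Theorem \ref{thrm:Main}.

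\section{Proof of Proposition \ref{prpstn:Main}}\label{sec:Main}
After changing signs we may suppose that every $a_i\ge0$. We assume for now that the $L_i$ are then distinct and non-constant, and return to the degenerate cases at the end of the section. Admissibility forces $(a_i,b_i)=1$, so the integer
\[
A=20!\,a_1a_2a_3\prod_{i<j}|a_ib_j-a_jb_i|
\]
is positive. By the Chinese Remainder Theorem there is an $n_0$ with every $L_i(n_0)$ coprime to $A$. Any common divisor of $L_i(n)$ and $L_j(n)$ divides $a_ib_j-a_jb_i$. Replacing $L_i(n)$ by $L_i(An+n_0)$ and renaming the coefficients, we may therefore assume the following.
\begin{hypthss}\label{hypthss:Normal}
There is a positive multiple $A$ of $20!$ such that each $a_i$ is positive and has the same prime divisors as $A$. For every integer $n$, the numbers $A$, $L_1(n)$, $L_2(n)$, $L_3(n)$ are pairwise coprime.
\end{hypthss}
Fix $\delta\in(0,1)$ and a smooth function $\psi\ge0$ of integral 1, supported in $[4+2\delta,4+3\delta]$. Let $f(t)$ be the product of
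\[
\int_{t_1}^1\int_{t_2}^1\int_{t_3}^1F(u_1,u_2,u_3)\,du_3\,du_2\,du_1
\]
and a smooth compactly supported function equal to 1 on $[0,1]^3$. On $[0,\infty)^3$ the function $f$ is symmetric, vanishes when $\sigma(t)\ge1$, and satisfies $-\partial_1\partial_2\partial_3f=F$.

Let $R$ be large and put $X=\log R$. Implied constants may depend on the $L_i$, $A$, $\delta$, $\psi$ and $f$. Define
\begin{gather*}
\lambda_{\mathbf d}=\mu(d_1)\mu(d_2)\mu(d_3)f\Bigl(\frac{\log d_1}{X},\frac{\log d_2}{X},\frac{\log d_3}{X}\Bigr),\\
\Psi(x)=\frac1x\,\psi\Bigl(\frac{\log x}{X}\Bigr),\qquad
\nu(n)=\Psi(n)\Bigl(\sum_{d_i\mid L_i(n)\ \forall i}\lambda_{\mathbf d}\Bigr)^2.
\end{gather*}
Thus $\lambda_{\mathbf d}=0$ unless $d_id_j<R$ for all $i\ne j$. The weight $\nu$ is non-negative and supported in $[R^{4+2\delta},R^{4+3\delta}]$.

Let $g$ be the completely additive function with $g(p)=\bigl(1-\frac{\log p}{4X}\bigr)_+$. For every positive integer $m$ we have
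\begin{equation}\label{eq:Richert}
\Omega(m)\le\frac{\log m}{4X}+g(m),
\end{equation}
since this holds at primes and both sides are completely additive.
\begin{prpstn}\label{prpstn:Sums}
Assume Hypothesis \ref{hypthss:Normal}. There is a constant $C>0$, depending only on $A$, such that as $R\to\infty$
\begin{align*}
\sum_n\nu(n)&=(I(F)+o(1))\,CX^{-2},\\
\sum_ng(L_j(n))\nu(n)&\le(J(F)+o(1))\,CX^{-2}\qquad(j=1,2,3).
\end{align*}
\end{prpstn}
Grant this for the moment. For large $R$ we have $\log L_j(n)\le4(1+\delta)X$ on the support of $\nu$. So \eqref{eq:Richert} gives, for each $j$ and all large $R$,
\begin{equation}\label{eq:Mean}
\sum_n\Omega(L_j(n))\nu(n)\le\Bigl(1+\frac{J(F)}{I(F)}+2\delta\Bigr)\sum_n\nu(n),
\end{equation}
and the last sum is positive. Adding over $j$, we find an $n\ge R^4$ with
\[
\Omega(L_1(n)L_2(n)L_3(n))\le3+\frac{3J(F)}{I(F)}+6\delta.
\]
If $\delta$ is small, the right side is less than $r_3+1$. Letting $R\to\infty$ gives infinitely many such $n$.

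In the degenerate cases, discard any constant functions (they equal $\pm1$) and any repetitions. Complete what is left to an admissible triple of distinct functions by adding functions $6an+1$ with $a$ large. Then add the inequalities \eqref{eq:Mean} with the multiplicities of the original product, which total at most 3. This establishes Proposition \ref{prpstn:Main}.

\section{Proof of Proposition \ref{prpstn:Sums}}\label{sec:Sums}
By symmetry we may take $j=1$. Let $h$ denote either the constant function $1$ or the function $g$. We treat both sums together as
\[
S(h)=\sum_nh(L_1(n))\nu(n).
\]
We use Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$, the usual bounds for the divisor function $\tau$ and its moments, and two results from \cite[Chapters 22 and 27]{Davenport}. The Siegel--Walfisz theorem states that, for fixed $B>0$ and every non-principal character $\chi$ of modulus at most $(\log x)^B$,
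\begin{equation}\label{eq:SW}
\sum_{p\le x}\chi(p)\ll_Bx(\log x)^{-B}.
\end{equation}
The large sieve inequality states that, for all $K,T\ge1$ and all complex $c_k$,
\begin{equation}\label{eq:LS}
\sum_{r\le T}\frac{r}{\phi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\Bigl|\sum_{k\le K}c_k\chi(k)\Bigr|^2\ll(K+T^2)\sum_{k\le K}|c_k|^2,
\end{equation}
where the star restricts the sum to primitive characters.

Fourier inversion, applied to $e^x\psi(x)$ and $e^{t_1+t_2+t_3}f(t)$, gives rapidly decreasing functions $\hat\psi$ and $\hat f$ with
\[
\psi(x)=\int\hat\psi(s)e^{-sx}\,ds,\qquad f(t)=\int\hat f(z)e^{-z\cdot t}\,dz.
\]
Here and below $s$, $z_i$ and $w_i$ have real part 1, and we integrate over their imaginary parts. In particular
\begin{equation}\label{eq:Fourier}
\Psi(x)=\int\hat\psi(s)x^{-1-s/X}\,ds,\qquad\lambda_{\mathbf d}=\int\hat f(z)\prod_{i=1}^3\mu(d_i)d_i^{-z_i/X}\,dz.
\end{equation}

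We begin with the error term. For an arithmetic function $G$ put
\[
E(G;q)=\max_{(c,q)=1}\Biggl|\sum_{m\equiv c\ (\mathrm{mod}\ q)}G(m)\Psi\Bigl(\frac m{a_1}\Bigr)-\frac1{\phi(q)}\sum_{(m,q)=1}G(m)\Psi\Bigl(\frac m{a_1}\Bigr)\Biggr|.
\]
\begin{lmm}\label{lmm:Level}
Uniformly for arithmetic functions $\alpha$ supported in $[1,R^2]$ with $|\alpha|\le\tau^2$, we have
\[
\sum_{q\le a_1R^2}\tau(q)^4E\bigl(h\cdot(\alpha*1);q\bigr)\ll X^{-3}.
\]
\end{lmm}
\begin{proof}
We have $g=1*\beta$, where $\beta(p^k)=g(p)$ for $k\ge1$ and $\beta$ vanishes elsewhere. Let $\beta_1,\beta_2,\beta_3$ be the restrictions of $\beta$ to $[1,R^\delta]$, $(R^\delta,R^{4+\delta}]$ and $(R^{4+\delta},\infty)$. Put $\gamma=\alpha*1$, so that $|\gamma|\le\tau^3$. By complete additivity,
\begin{equation}\label{eq:Split}
g\cdot(\alpha*1)=(g\alpha+\alpha*\beta_1)*1+\gamma*\beta_2+\gamma*\beta_3.
\end{equation}

The first term has the form $\alpha'*1$, with $|\alpha'|\le R^{o(1)}$ and $\alpha'$ supported in $[1,R^{2+\delta}]$. The total variation of $\Psi$ is $O(R^{-4-2\delta})$. So for fixed $k$, the sum of $\Psi(kl/a_1)$ over $l$ in a residue class modulo $q$ is independent of the class up to an error $O(R^{-4-2\delta})$. Summing over $k$ coprime to $q$ gives $E(\alpha'*1;q)\ll R^{-2-\delta+o(1)}$, which is enough. Taking $\alpha'=\alpha$ also settles the case $h=1$.

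Since $g(p)=0$ for $p>R^4$, the function $\beta_3$ is supported on proper prime powers. There are $O(\sqrt x)$ of these up to $x$. The trivial bound
\[
E(\gamma*\beta_3;q)\ll X^{O(1)}\sum_l\frac{\beta_3(l)}{l}\ll X^{O(1)}R^{-2-\delta/2}
\]
therefore handles the last term of \eqref{eq:Split}.

In the middle term, restrict $\gamma$ to $[K,2K)$ and $\beta_2$ to $[P,2P)$, where $K$ and $P$ are powers of 2. By the supports of $\Psi$ and $\beta_2$, only $O(X^2)$ pairs contribute, and they satisfy
\[
K,P\gg R^\delta,\qquad R^{4+2\delta}\ll KP\ll R^7.
\]
Express $E$ through the non-principal characters modulo $q$, and separate the two variables in $\Psi$ by \eqref{eq:Fourier}. Write $q=dr$, where $r>1$ is the conductor of the character. We have $\tau(q)\le\tau(d)\tau(r)$, $\phi(q)\ge\phi(d)\phi(r)$ and $\sum_{d\le a_1R^2}\tau(d)^4/\phi(d)\ll X^{O(1)}$. It is therefore enough to prove, for every fixed $B\ge1$ and uniformly in $s$ and in $d\le a_1R^2$, that
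\begin{equation}\label{eq:Bilinear}
\sum_{1<r\le a_1R^2}\frac{\tau(r)^4}{\phi(r)}\sideset{}{^*}\sum_{\chi\bmod r}|U(\chi)V(\chi)|\ll_B|s|X^{O(1)-B}.
\end{equation}
Here the exponent $O(1)$ does not depend on $B$, and
\[
U(\chi)=\sum_{\substack{K\le k<2K\\(k,d)=1}}\frac{\gamma(k)\chi(k)}{k^{1+s/X}},\qquad
V(\chi)=\sum_{\substack{P\le l<2P\\(l,d)=1}}\frac{\beta_2(l)\chi(l)}{l^{1+s/X}}.
\]

Suppose first that $r\le X^{2B}$. Proper prime powers and primes dividing $d$ affect $V(\chi)$ by $O(XP^{-1/2})$. So \eqref{eq:SW} and partial summation give $V(\chi)\ll_B|s|X^{-5B}$. As $U(\chi)\ll X^{O(1)}$ and $\sum_{r\le X^{2B}}\tau(r)^4\ll X^{4B}$, these $r$ contribute acceptably.

Now take a range $T<r\le2T$ with $X^{2B}\le T\le a_1R^2$. Here $\tau(r)^4\ll T^{\delta/8}$. By Cauchy--Schwarz and \eqref{eq:LS}, the range contributes
\[
\ll X^{O(1)}T^{\delta/8}\Bigl(\frac1T+\frac1{\sqrt K}+\frac1{\sqrt P}+\frac T{\sqrt{KP}}\Bigr)\ll X^{O(1)}\bigl(X^{-B}+R^{-\delta/4}\bigr).
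\]
Summing over $O(X)$ such ranges proves \eqref{eq:Bilinear}.
\end{proof}

We return to $S(h)$ and put $m=L_1(n)$. Since $\Psi'(x)\ll x^{-2}$, the divisor bound lets us replace $\Psi(n)$ by $\Psi(m/a_1)$ at a total cost of $O(R^{-3})$. Expand the square in $\nu$ as a sum over $\mathbf d$ and $\mathbf e$, and write $q_i=[d_i,e_i]$. By Hypothesis \ref{hypthss:Normal}, only terms with $A,q_2,q_3$ pairwise coprime occur. For these, the integers $n$ with $q_2\mid L_2(n)$ and $q_3\mid L_3(n)$ correspond to the integers $m$ in one residue class modulo $q=a_1q_2q_3$. This class is reduced, again by Hypothesis \ref{hypthss:Normal}. Replacing it by the average over all reduced classes gives
\[
M(h)=\frac1{\phi(a_1)}\sum_{m,\mathbf d,\mathbf e}\frac{\lambda_{\mathbf d}\lambda_{\mathbf e}}{\phi(q_2)\phi(q_3)}\,h(m)\Psi\Bigl(\frac m{a_1}\Bigr),
\]
where the sum is subject to $q_1\mid m$ and to $A,m,q_2,q_3$ being pairwise coprime.

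To bound the error in this replacement, impose the redundant conditions $d_1,e_1\le R$ and $d_2d_3,e_2e_3\le R$. Then insert \eqref{eq:Fourier} for $\lambda_{\mathbf d}$ and $\lambda_{\mathbf e}$, with variables $z$ and $w$. The sum over $d_1,e_1\mid m$ becomes $(\alpha*1)(m)$, where
\[
\alpha(k)=\sum_{\substack{d_1,e_1\le R\\ [d_1,e_1]=k}}\mu(d_1)\mu(e_1)d_1^{-z_1/X}e_1^{-w_1/X}.
\]
This function does not depend on $q$, and it satisfies the conditions of Lemma \ref{lmm:Level}. Each modulus $q$ is at most $a_1R^2$ and comes from at most $\tau(q)^4$ quadruples $(d_2,e_2,d_3,e_3)$. As $\hat f$ is integrable, the lemma gives
\begin{equation}\label{eq:SM}
S(h)=M(h)+O(X^{-3}).
\end{equation}

We now evaluate $M(h)$. Insert \eqref{eq:Fourier} for $\Psi$, $\lambda_{\mathbf d}$ and $\lambda_{\mathbf e}$, this time with no size conditions. Everything converges absolutely, and
\begin{equation}\label{eq:MInt}
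M(h)=\frac1{\phi(a_1)}\iiint a_1^{1+s/X}Z(h)\,\hat\psi(s)\hat f(z)\hat f(w)\,ds\,dz\,dw,
\end{equation}
where, with the same conditions of summation as in $M(h)$,
\[
Z(h)=\sum_{m,\mathbf d,\mathbf e}\frac{h(m)}{m^{1+s/X}\phi(q_2)\phi(q_3)}\prod_{i=1}^3\frac{\mu(d_i)\mu(e_i)}{d_i^{z_i/X}e_i^{w_i/X}}.
\]
Put $u_i(p)=(1-p^{-z_i/X})(1-p^{-w_i/X})$. Each prime divides at most one of $m,q_2,q_3$, so
\[
Z(1)=\prod_{p\nmid A}Z_p,\qquad Z_p=1+\frac{u_1(p)}{p^{1+s/X}-1}+\frac{u_2(p)-1}{p-1}+\frac{u_3(p)-1}{p-1}.
\]
Here $p\ge23$, so $|Z_p-1|\le10/(p-1)<1/2$. Writing $g(m)=\sum_{p^k\|m}kg(p)$, we obtain
\[
Z(g)=Z(1)Y,\qquad Y=\sum_{p\nmid A}\frac{g(p)u_1(p)}{Z_p}\sum_{k\ge1}\frac{k}{p^{k(1+s/X)}}.
\]
We find the limits of $X^2Z(1)$ and $Y$ as $R\to\infty$ with $s,z,w$ fixed, together with bounds that are uniform in $R$.

Write $\zeta_X(v)=\zeta(1+v/X)$. Comparing Euler factors gives
\[
Z(1)=H\,\frac{\zeta_X(s)\zeta_X(s+z_1+w_1)}{\zeta_X(s+z_1)\zeta_X(s+w_1)}\prod_{i=2}^3\frac{\zeta_X(z_i+w_i)}{\zeta_X(z_i)\zeta_X(w_i)},
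\]
where $H=\prod_p(1+O(p^{-2}))$ uniformly in $R,s,z,w$. Thus $H$ is bounded, and we may take its limit factor by factor:
\[
H\to H_0=\frac{A^2}{\phi(A)^2}\prod_{p\nmid A}\Bigl(1-\frac2{p-1}\Bigr)\Bigl(1-\frac1p\Bigr)^{-2}>0.
\]
Since $\zeta_X(v)\sim X/v$, it follows that $X^2Z(1)\to H_0\kappa$, where
\begin{equation}\label{eq:Kappa}
\kappa=\Bigl(1+\frac{z_1w_1}{s(s+z_1+w_1)}\Bigr)\prod_{i=2}^3\frac{z_iw_i}{z_i+w_i}.
\end{equation}
For $\operatorname{Re}v\ge1$ we have $|\zeta_X(v)|^{\pm1}\le\zeta(1+1/X)\ll X$. We also have $1/\zeta_X(v)\ll|v|^2/X$: this follows from the pole of $\zeta$ when $|v|/X$ is small, and from the preceding bound otherwise. So $X^2Z(1)$ is bounded by a fixed polynomial in $|s|,|z|,|w|$.

Next, $u_1(p)\ll|z_1|(\log p)/X$, and hence
\[
Y=\sum_{p\le R^4}\Bigl(1-\frac{\log p}{4X}\Bigr)\frac{u_1(p)}{p^{1+s/X}}+O\Bigl(\frac{|z_1|}X\Bigr).
\]
By Mertens' estimate, $Y\ll|z_1|$ and
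\[
Y\to Y_0=\int_0^4\Bigl(\frac1y-\frac14\Bigr)e^{-sy}(1-e^{-z_1y})(1-e^{-w_1y})\,dy.
\]

Put $C=H_0a_1/\phi(a_1)=H_0A/\phi(A)$. Since $\hat\psi$ and $\hat f$ decrease rapidly, dominated convergence in \eqref{eq:MInt} gives
\begin{align*}
X^2M(1)&\to C\iiint\kappa\,\hat\psi(s)\hat f(z)\hat f(w)\,ds\,dz\,dw,\\
X^2M(g)&\to C\iiint\kappa Y_0\,\hat\psi(s)\hat f(z)\hat f(w)\,ds\,dz\,dw.
\end{align*}

It remains to undo the Fourier transforms. The term 1 in the first bracket of \eqref{eq:Kappa} gives a part of $\kappa$ that does not depend on $s$. This part contributes nothing to either integral, because $\int\hat\psi(s)e^{-sy}\,ds=\psi(y)=0$ for $0\le y\le4$. The rest of $\kappa$ equals
\[
\int_{[0,\infty)^3}\Bigl(\int_{t_1}^\infty e^{-sx}\,dx\Bigr)\prod_{i=1}^3z_iw_ie^{-(z_i+w_i)t_i}\,dt.
\]
For $t\in[0,\infty)^3$ we have $\int\hat f(z)z_1z_2z_3e^{-z\cdot t}\,dz=F(t)$, and an extra factor $1-e^{-z_1y}$ in this integral turns $F$ into $\Delta_yF$. By Fubini's theorem and \eqref{eq:SM}, therefore,
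\begin{align*}
X^2S(1)&\to C\int_{[0,\infty)^3}F(t)^2\int_{t_1}^\infty\psi(x)\,dx\,dt,\\
X^2S(g)&\to C\int_0^4\Bigl(\frac1y-\frac14\Bigr)\int_{[0,\infty)^3}(\Delta_yF(t))^2\int_{t_1}^\infty\psi(x+y)\,dx\,dt\,dy.
\end{align*}
In the first line only $t_1\le1$ contributes, so the integral over $x$ equals 1 and the limit is $CI(F)$. In the second line the integral over $x$ is at most 1, so the limit is at most $CJ(F)$. This proves Proposition \ref{prpstn:Sums}.

\section{Acknowledgment}
The overall plan is that of Lewulis \cite{Lewulis2}, and several other devices are borrowed. The multidimensional weights are due to Maynard \cite{MaynardGaps} and Tao. The support $\sigma(t)\le1$ comes from Polymath \cite{Polymath} and was applied to this problem in \cite{Lewulis1}. The function $g$ is Richert's logarithmic weight \cite{Richert}, and the normalisation in Hypothesis \ref{hypthss:Normal} follows Heath-Brown \cite{HeathBrown}. The treatment of $\gamma*\beta_2$ in Lemma \ref{lmm:Level} is the classical bilinear argument, as in Motohashi \cite{Motohashi}. The Fourier expansion of sieve weights follows \cite[Appendix D]{GreenTao} and \cite{Polymath}.

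\end{document}
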